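\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}

\title{Oscillating steady states of boundary-driven multispecies processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multispecies harmonic process belongs to a class of nearest-neighbor particle systems whose bulk dynamics is symmetric and reversible for product measures, and which are driven only by two equilibrium reservoirs. We show that the usual picture of a diffusive steady state fails in this class. We construct a process with five species whose steady state has no hydrostatic limit: the macroscopic density oscillates, with period of order $N^2$, on a chain of length $N$. A second process needs a time exponential in $N$ to relax. More generally, every finite-dimensional flow can be realized, to any given accuracy, by the macroscopic densities of such a process. In all cases the rates are independent of $N$.
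\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Boundary-driven diffusive systems}

A chain with conservative reversible dynamics, placed between two different reservoirs, is the basic model of a system that carries a current. Its steady state is expected to have three properties. The density satisfies a law of large numbers, the \emph{hydrostatic limit}, with the profile given by Fick's law. Correlations have long range, but their size is only $1/N$. Relaxation takes place on the diffusive time scale $N^2$.

For one conserved quantity this picture is well supported. Hydrostatics was proved for the KMP model \cite{KMP}, for gradient lattice gases \cite{ELS} and for non-gradient ones \cite{KLO}, and the correlations were computed in \cite{Spohn}. The steady state of the harmonic process is known explicitly \cite{FG,CFFGR}; see \cite{vT} for related generalized zero-range processes. Macroscopic fluctuation theory \cite{MFT} describes the deviations from the Fick profile.

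With several conserved quantities the hydrodynamic equation has no maximum principle, and the evidence comes mainly from solvable models. These include the multispecies stirring process \cite{Van,CFG2} and the multispecies harmonic process, whose integrability and dualities were established by Casini, Frassek and Giardin\`a \cite{CFG}. In both, the mean densities evolve linearly. The question behind such models is how much of their behavior is shared by general multispecies diffusive systems. We show that each of the three properties can fail.

The one-dimensional phase transitions known to us need a further ingredient. This may be a bulk dynamics that is out of equilibrium \cite{EFGM,EKKM,Gacs}, a long-range interaction with an equilibrium transition \cite{CDP}, or a non-reversible boundary mechanism \cite{LMS}. None of these is present here.

\subsection{Multispecies mass transport processes}

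We work with processes of the same form as the multispecies harmonic process. Each site holds particles of $M$ species. A batch of particles jumps to either neighbor at a rate that depends only on the departure site. The rates satisfy detailed balance for a family of product measures, and each reservoir is in equilibrium with one member of this family. If the two reservoirs are equal, the steady state is a product measure. The definition is in Section~\ref{sec:models}.

\subsection{Results}

\paragraph{An oscillating steady state.} Theorem~\ref{thm:osc} gives a process with five species such that, \emph{in the steady state}, the first Fourier mode of the density stays near a circle and rotates around it. The empirical density has no deterministic limit, and its variance does not tend to zero.

\paragraph{Exponentially slow relaxation.} Theorem~\ref{thm:slow} gives a process with five species and two macroscopic phases, each with lifetime at least $e^{cN}$.

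\paragraph{Arbitrary dynamics.} Both results rest on Theorem~\ref{thm:main}, which realizes an arbitrary finite-dimensional flow, superposed on a rotation. Realization theorems of this kind are known for competing species \cite{Smale} and for parabolic equations \cite{Pol}. To our knowledge, none of the three statements was known for reversible conservative dynamics driven only by equilibrium reservoirs.

The processes are built for the purpose, and their parameters are very large. We do not prove convergence to an exactly periodic profile, and we leave open whether fewer than five species suffice.

\subsection{The mechanism}

Couple two species through a small term in the single-site energy. By detailed balance the coupling is reciprocal, but its effect on each species is multiplied by the mobility of that species. If one mobility is much larger than the other, the influence goes in one direction only. A species that moves in large batches when dense, and one particle at a time when dilute, has a mobility that varies greatly along a density gradient. With two opposite gradients, the second species can therefore act on the first near the left end, and the first on the second near the right end. This closes a feedback loop, delayed by diffusion across the chain. One more species marks the position, so that the rates remain translation invariant.

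The proof combines an $H^{-1}$ estimate in the spirit of Chang and Yau \cite{CY}, the small-gain argument of control theory \cite{Zames}, and a comparison of exit costs as in Freidlin--Wentzell theory \cite{FW}. Typical occupation numbers are large, as in the large-spin regime of \cite{GS}, but they stay fixed as $N\to\infty$.

\subsection{Organization of the paper}

Section~\ref{sec:models} defines the processes and states the theorems. Section~\ref{sec:feedback} analyzes the deterministic feedback loop. Section~\ref{sec:chain} reduces the particle system to this loop and proves Theorem~\ref{thm:main}. Section~\ref{sec:phases} proves the other two theorems. The appendix collects standard facts on the heat equation.

\section{Models}\label{sec:models}

\subsection{Markov generator}

The sites are $1,\dots,N-1$, and a configuration is $\bm m=(m^1,\dots,m^{N-1})$ with $m^i\in\mathbb N_0^M$. Fix a \emph{weight} $w:\mathbb N_0^M\to(0,\infty)$, extended by zero to $\mathbb Z^M$, and \emph{activities} $a(k)\ge0$ for $k\in\mathbb N_0^M\setminus\{0\}$. Put
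\begin{equation}\label{rates}
\varphi(k,m)=a(k)\,\frac{w(m-k)}{w(m)}.
\end{equation}
Given fugacities $\beta_l,\beta_r\in(0,\infty)^M$, the generator is
\begin{align}
\mathcal Lf(\bm m)={}&\sum_{i=1}^{N-1}\sum_{\pm}\sum_k\varphi(k,m^i)\big[f(\bm m-k\bm\delta_i+k\bm\delta_{i\pm1})-f(\bm m)\big]\nonumber\\
&+\sum_ka(k)\beta_l^k\big[f(\bm m+k\bm\delta_1)-f(\bm m)\big]+\sum_ka(k)\beta_r^k\big[f(\bm m+k\bm\delta_{N-1})-f(\bm m)\big],\label{gen}
\end{align}
where $\bm\delta_0=\bm\delta_N=0$ and $\beta^k=\prod_b\beta_b^{k_b}$. Rates of the form \eqref{rates} are those of mass transport models with factorized steady states \cite{EMZ}. If $\beta_l=\beta_r=\beta$, detailed balance holds for the product measure with marginals proportional to $w(m)\beta^m$.

\begin{remark}
The multispecies harmonic process of \cite{CFG} is the case
\[
w(m)=\frac{\Gamma(2s+|m|)}{\prod_bm_b!},\qquad a(k)=\frac{\Gamma(|k|)}{\prod_bk_b!}.
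\]
In general the formal hydrodynamic equation is $\partial_t\rho=\partial_x^2\nabla P(\mu(\rho))$, where $\mu$ is the chemical potential and $P(\mu)=\sum_ka(k)e^{k\cdot\mu}$. If all single-particle activities are positive, $P$ is strictly convex, and the equation has at most one stationary solution with given boundary values. The phenomena below are thus not caused by several competing Fick profiles.
\end{remark}

\subsection{Statement of the theorems}

By a \emph{process} we mean the family \eqref{gen}, indexed by $N$, with $w,a,\beta_l,\beta_r$ independent of $N$ and $a$ finitely supported. A \emph{mode} is an observable
\[
\xi_N(\bm m)=\frac1N\sum_{i=1}^{N-1}\sin\Big(\frac{\pi i}N\Big)\,\mathsf A\big(m^i-\bar m(i/N)\big),
\]
where $\mathsf A:\R^M\to\C^d$ is linear, $\bar m:[0,1]\to\R^M$ is affine, and neither depends on $N$. Given a time unit $1/\eps$, we write
\[
\xi(t)=\xi_N\big(\bm m(N^2t/\eps)\big).
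\]
A smooth vector field $X$ on $\C^d$ is \emph{admissible} if $X(e^{i\alpha}\zeta)=e^{i\alpha}X(\zeta)$ for all real $\alpha$, and $X(\zeta)=-\zeta$ for $|\zeta|$ larger than some $R_X$. Its flow is denoted by $\Psi_s$.

\begin{theorem}[Arbitrary dynamics]\label{thm:main}
Let $X$ be admissible and $\delta,T>0$. There are a process with $4d+1$ species, a mode $\xi_N$, and constants $\eps,c>0$ and $\Omega>2\pi$ such that the following holds for large $N$.
\begin{enumerate}
\item The process has a unique stationary measure $\pi_N$.
\item For each $|\zeta|\le R_X$ there is a configuration $\bm m^\zeta$, with occupation numbers bounded uniformly in $N$, such that $|\xi_N(\bm m^\zeta)-\zeta|\le\delta$.
\item If the process starts from $\pi_N$ or from $\bm m^\zeta$, then with probability at least $1-e^{-cN}$,
\begin{equation}\label{track}
\big|\xi(t+s)-e^{i\Omega s}\Psi_s(\xi(t))\big|\le\delta\qquad\text{for all }0\le t\le e^{cN},\ 0\le s\le T.
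\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Admissibility does not restrict the dynamics. Let $Y$ be a smooth vector field on a closed ball of $\R^n$. For $\zeta=(\zeta_0,\zeta')\in\C^{1+n}$ put $\hat\zeta=\zeta_0/|\zeta_0|$ and $q=\zeta'/\hat\zeta$. Near the set where $|\zeta_0|=1$ and $q$ lies in the ball, define
\[
X(\zeta)=\Big(\zeta_0(1-|\zeta_0|),\ \hat\zeta\,\big(Y(\re q)-i\operatorname{Im}q\big)\Big),
\]
and extend it by a rotation-invariant cutoff. The variable $\re q$ is unaffected by the rotation and follows the flow of $Y$. Any limit cycle or chaotic attractor can be realized in this way.
\end{remark}

\begin{theorem}[Oscillating steady state]\label{thm:osc}
Let $0<\delta\le1/10$. There are a process with five species, a complex-valued mode, and constants $\eps,c>0$ and $\Omega>2\pi$ such that the following holds for large $N$. With probability at least $1-e^{-cN}$, the stationary process satisfies
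\[
\big||\xi(t)|-1\big|\le\delta,\qquad\big|\xi(t+s)-e^{i\Omega s}\xi(t)\big|\le\delta\qquad\text{for all }0\le t\le e^{cN},\ 0\le s\le1.
\]
In particular $\operatorname{Var}_{\pi_N}(\xi_N)\ge1/2$, and the empirical density does not converge in probability to a deterministic profile along any subsequence.
\end{theorem}

\begin{theorem}[Slow relaxation]\label{thm:slow}
There are a process with five species, a constant $c>0$, and two configurations with occupation numbers bounded uniformly in $N$, with the following property. For large $N$, the laws at any time $t\le e^{cN}$ of the process started from these two configurations are at total variation distance at least $1-2e^{-cN}$.
\end{theorem}

\subsection{The construction}\label{sec:construction}

The construction uses a point $x_*\in(0,1/20)$ and two smooth compactly supported maps $F_1,F_2:\C^d\to\C^d$, all chosen in Section~\ref{sec:feedback}. It also uses small parameters $\ell,\eta$ and large parameters $R,L,K$, with $L$ an integer.

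\paragraph{Species.} Species $0$ is the \emph{marker}, with density $\theta=m_0/K^2$. The other $4d$ species form two groups $j=1,2$ of $2d$ species each. Their densities $m_b/K$ form vectors $\rho_j\in\R^{2d}=\C^d$. The reference profiles are
\[
\bar\theta(x)=1+x,\qquad\bar\rho_1(x)=2-\tfrac32x,\qquad\bar\rho_2(x)=\tfrac12+\tfrac32x,
\]
where $\bar\rho_j$ is the same for all species of group $j$. For a position $x$ we set
\begin{equation}\label{defu}
u_j=\big(\rho_j-\bar\rho_j(x)\big)/\eta.
\end{equation}

\paragraph{Mobility.} For $\rho\ge0$ let $z(\rho)\ge0$ solve $z+z^L=\rho$, and put $\sigma(\rho)=z+Lz^L$. Since $z\le\min(\rho,\rho^{1/L})$, for $L\ge2$ we have
\begin{equation}\label{mob}
z^L\ge\tfrac14\ \text{ and }\ \sigma\ge\tfrac L4\quad\text{if }\rho\ge\tfrac32,\qquad\qquad\sigma\le3\quad\text{if }\rho\le\tfrac34.
\end{equation}

\paragraph{Coupling.} Let $x_1=x_*$ and $x_2=1-x_*$. Let $f_j\le1/\ell$ be a smooth probability density supported in $D_j=[x_j-\ell,x_j+\ell]$. Let $\phi:\R\to\R$ be smooth and compactly supported, with $|\phi'|\le1$ and $\phi(s)=s$ for $|s|\le R$. It acts on vectors componentwise. Define
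\begin{equation}\label{V}
V(\theta,\rho_1,\rho_2)=\eta^2\sum_{j=1,2}\frac{f_j(x)}{\sigma(\bar\rho_j(x))}\;\phi(u_j)\cdot F_j(u_{3-j})\,\Big|_{x=\theta-1},
\end{equation}
where the dot is the scalar product of $\R^{2d}$. This function is smooth and compactly supported.

\paragraph{Rates.} The weight and the non-zero activities are
\[
w(m)=\frac{e^{-KV}}{m_0!}\prod_{b\ne0}\prod_{n=1}^{m_b}\frac1{z(n/K)},\qquad a(e_0)=1,\quad a(e_b)=K,\quad a(Le_b)=\frac KL\quad(b\neq0),
\]
where $e_b$ are the unit vectors. The left fugacities are $K^2\bar\theta(0)$ for the marker and $z(\bar\rho_j(0))$ for the species of group $j$. The right fugacities are the same expressions at $x=1$.

\section{The feedback equation}\label{sec:feedback}

We shall see that the fields $u_j$ approximately solve $\partial_tu_j=\partial_x^2\big(u_j+f_jF_j(u_{3-j})\big)$ with Dirichlet conditions. Let $p_t(x,x')$ be the Dirichlet heat kernel of $\partial_x^2$ on $[0,1]$, and set
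\[
h(t)=\partial_tp_t(x_1,x_2),\qquad\kappa=h*h.
\]
Both kernels live on $t>0$ and are bounded by $Ce^{-2t}$. If $F_2$ is the identity and $\ell$ is small, the signal $y(t)=u_2(t,x_1)$ should solve $y=\kappa*F_1(y)$. This section studies approximate solutions of that equation.

\subsection{The transfer function}

The Laplace transform of $h$ is
\[
H(\lambda)=\frac{\sqrt\lambda\,\sinh^2(x_*\sqrt\lambda)}{\sinh\sqrt\lambda}.
\]

\begin{lemma}\label{lem:freq}
There are $x_*\in(0,1/20)$ and $\omega>0$ such that $\Theta(\lambda)=H(\lambda)^2/H(i\omega)^2$ has the following properties. On $\re\lambda\ge0$ we have $|\Theta|\le1$, and $\Theta=1$ only at $i\omega$. Moreover, $\Theta'(i\omega)$ is real and negative.
\end{lemma}

\begin{proof}
As $x_*\to0$, the function $x_*^{-2}H$ converges locally uniformly, away from the poles, to
\[
H_0(\lambda)=\lambda\prod_{n\ge1}\Big(1+\frac\lambda{\pi^2n^2}\Big)^{-1}.
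\]
It is also bounded by $C|\lambda|^{3/2}e^{-\frac12\re\sqrt\lambda}$ on $\re\lambda\ge-1$. For $\lambda=i\pi^2s$ with $s>0$,
\[
s\,\partial_s\log|H_0|=1-\sum_n\frac{s^2}{s^2+n^4},\qquad\arg H_0=\frac\pi2-\sum_n\arctan\frac s{n^2}.
\]
Both expressions have negative derivative. The first is positive at $s=3/2$, where the sum is less than $0.87$. It is negative at $s=2$, where the first two terms add up to $1$. So $|H_0|$ has a unique, non-degenerate maximum on the positive imaginary axis, at some $s\in(3/2,2)$.

At $s=3/2$ the first four arctangents add up to more than $1.59$. At $s=2$ the whole sum is at most $\arctan2+2(\pi^2/6-1)<\pi$. Hence $\arg H_0\in(-\pi/2,0)$ at the maximum, and $H_0^2$ is not real there.

For small $x_*$, the modulus of $H$ therefore has a unique maximum $i\omega$ on the positive imaginary axis. At this point $H^2$ is not real and $\arg H$ has negative derivative. The derivative of the modulus vanishes there, so $\Theta'(i\omega)$ is real and negative. By the maximum principle, $|\Theta|<1$ on $\re\lambda\ge0$ except at $\pm i\omega$. Finally $\Theta(-i\omega)\ne1$, because $H(i\omega)^2$ is not real.
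\end{proof}

Fix such $x_*$ and $\omega$, and put $\gamma=H(i\omega)^{-2}$ and $c_0=-1/\Theta'(i\omega)>0$. For some $\alpha>0$, the only pole of $\Theta/(1-\Theta)$ in $\re\lambda\ge-\alpha$ is $i\omega$, and this function decays rapidly on vertical lines. Shifting the contour in the inversion formula gives
\begin{equation}\label{res}
\frac{\Theta(\lambda)}{1-\Theta(\lambda)}=\frac{c_0}{\lambda-i\omega}+\int_0^\infty e^{-\lambda t}q(t)\,dt,\qquad|q(t)|\le Ce^{-\alpha t}.
\end{equation}

\subsection{Reduction to a differential equation}

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\eps$ and a radius $R_0$, define
\begin{equation}\label{F}
F_1(y)=\gamma\,\chi\big(|y|/R_0\big)\Big(y+\frac\eps{c_0}X(y)\Big).
\end{equation}
Let $F_2$ be smooth, compactly supported, and equal to the identity on the ball of radius $2\|h\|_{L^1}\sup|F_1|+1$. For a bounded measurable function $y:(-\infty,S]\to\C^d$, define its \emph{residual} and its \emph{filtered signal} by
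\begin{equation}\label{resid}
e=y-\kappa*F_1(y),\qquad\Xi(t)=\frac{\pi^2+i\omega}\gamma\int_0^\infty e^{-\pi^2\tau}F_1(y(t-\tau))\,d\tau.
\end{equation}
Since $\Theta(i\omega)=1$, there is $C_0\ge1$, depending only on $X$, such that $y(t)=e^{i\omega t}\zeta$ has $|e|\le C_0\eps$ whenever $|\zeta|\le R_X\le R_0$.

\begin{lemma}\label{lem:ode}
There are constants $C_1,C$, depending only on $X$ and $T$, such that the following holds for small $\eps$ and $R_0=C_1\eps^{-1/2}$. For every $y_*$ there is $T_1$ such that, if $|y|\le y_*$ on $(-\infty,S]$ and $|e|\le C_0\eps$ on $[t_1-T_1,S]$, then:
\begin{enumerate}
\item $|y-\Xi|\le C\eps^{1/2}$ on $[t_1,S]$.
\item If also $|e|\le\eps^{3/2}$ on $[t_1,S]$, then for $t_1\le t\le t+s/\eps\le S$ and $s\le T$,
\[
\big|\Xi(t+s/\eps)-e^{i\omega s/\eps}\Psi_s(\Xi(t))\big|\le C\eps^{1/2}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T_1=3T_2$. We take $T_2$ large in terms of $\eps$ and $y_*$.

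\emph{Step (i): the cutoff is inactive.} Since $X(y)=-y$ for large $y$, we have, uniformly in $R_0$,
\[
|F_1(y)/\gamma|\le(1-\eps/c_0)|y|+C\eps.
\]
Use the norm $\|y\|_t^2=\int_{-\infty}^te^{-2\alpha_0(t-\tau)}|y(\tau)|^2d\tau$. By Plancherel, convolution with $\gamma\kappa$ has norm at most
\[
\sup_{\nu\in\R}|\Theta(-\alpha_0+i\nu)|\le1+C\alpha_0.
\]
Choose $\alpha_0$ to be a small multiple of $\eps$, so that this is at most $1+\eps/(2c_0)$. For $t\in[t_1-2T_2,S]$ we have $\|e\|_t\le C\eps^{1/2}$. Hence
\[
\|y\|_t\le\Big(1-\frac\eps{2c_0}\Big)\|y\|_t+C\eps^{1/2},\qquad\text{so}\qquad\|y\|_t\le C\eps^{-1/2}.
\]
Cauchy--Schwarz in $y=\kappa*F_1(y)+e$ gives $|y(t)|\le C\|y\|_t+C\le C_1\eps^{-1/2}$, with $C_1$ independent of $R_0$. This fixes $C_1$. It follows that $f:=F_1(y)/\gamma-y$ satisfies
\[
f=\eps X(y)/c_0=O(\eps^{1/2})\qquad\text{on }[t_1-2T_2,S].
\]

\emph{Step (ii): the critical mode.} The definition of $e$ reads
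\[
(y-e)-\gamma\kappa*(y-e)=\gamma\kappa*(f+e).
\]
By \eqref{res}, $(\lambda-i\omega)/(1-\Theta)$ is the Laplace transform of an exponentially decaying distribution on $[0,\infty)$. We may therefore convolve both sides with this distribution. The result is that $\hat y=y-e-q*(f+e)$ solves
\[
\partial_t\hat y=i\omega\hat y+c_0(f+e).
\]
On $[t_1-T_2,S]$ we have $\hat y-y=O(\eps^{1/2})$. Since $X$ is globally Lipschitz, on the same interval
\begin{equation}\label{ode}
\partial_t\hat y=i\omega\hat y+\eps X(\hat y)+c_0e+O(\eps^{3/2}).
\end{equation}
In particular $\partial_t\hat y-i\omega\hat y=O(\eps^{1/2})$ and $F_1(y)/\gamma=\hat y+O(\eps^{1/2})$ there. Inserting these two facts in \eqref{resid} gives $\Xi=\hat y+O(\eps^{1/2})$ on $[t_1,S]$, which proves the first claim. Because $X$ commutes with rotations, the second claim follows from \eqref{ode} and Gronwall's inequality for $e^{-i\omega t}\hat y(t)$.
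\end{proof}

\section{The open chain}\label{sec:chain}

We fix $\eps$ so small that the bounds $C\eps^{1/2}$ of Lemma~\ref{lem:ode} are at most $\min(\delta,1)/8$ and $\Omega:=\omega/\eps>2\pi$. The other parameters are then chosen in the order
\[
\ell,\quad R,\quad L,\quad\eta,\quad K,\quad N,
\]
each sufficiently small or large in terms of those before it. Constants $C$ may now depend on $\eps$, but not on $\ell$ or on later parameters. We write $o(1)$ for a quantity that, for fixed $\ell$, can be made arbitrarily small by the choice of the later parameters. Put
\[
S=\ell^{-1/10},\qquad\cN=\eta^2KN/L.
\]

In the proofs, time is measured so that the generator is $N^2\mathcal L$, and site $i$ is placed at $x=i/N$. We write $\langle f,g\rangle=N^{-1}\sum_xf(x)g(x)$, with norm $\|\cdot\|$. The discrete Dirichlet Laplacian of mesh $1/N$ is $\Delta$, and $\|f\|_{-1}^2=\langle f,(-\Delta)^{-1}f\rangle$. The fields $u_j(t,x)$ are given by \eqref{defu}, with $x$ the actual position. The mode is
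\[
\xi_N=-\frac{\pi^2+i\omega}{\gamma\,\pi^2\sin(\pi x_1)}\,\langle u_1,\sin(\pi\,\cdot)\rangle.
\]

\subsection{Currents}

Let $(K_*,L_*)=(K^2,1)$ for the marker and $(K_*,L_*)=(K,L)$ for the other species. For a species $b$ with density $\rho=m_b/K_*$ and reference profile $\bar\rho$, put
\[
\Phi(m)=K_*^{-1}\sum_kk_b\,\varphi(k,m),\qquad g=\Phi-\rho,\qquad v=\rho-\bar\rho.
\]
The reservoirs inject particles at the rates $K_*\bar\rho(0)$ and $K_*\bar\rho(1)$, and $\bar\rho$ is affine. Therefore
\begin{equation}\label{sde}
dv=\Delta(v+g)\,dt+d\mathsf M,
\end{equation}
where $\mathsf M$ is the martingale of compensated jumps. We write $g_0$ for the marker and $g_j\in\C^d$ for group $j$.

\begin{lemma}\label{lem:current}
For all $m$ we have $|g_0|\le K^{-1/4}$ and $|g_j|\le C\eta/\ell$. Moreover, for all $x\in[0,1]$,
\begin{equation}\label{curr}
g_j/\eta=f_j(x)A_j+r_j,\qquad A_j=\phi'(u_j)F_j(u_{3-j}),\qquad|r_j|\le o(1)+C'|\theta-\bar\theta(x)|.
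\end{equation}
The product in $A_j$ is componentwise, and $C'$ does not depend on $K$ or $N$.
\end{lemma}

\begin{proof}
In this proof, implied constants may depend on the parameters chosen before the one displayed. Removing a marker particle changes $KV$ by $O(1/K)$, and does not change it outside a bounded range of $\theta$. Hence $g_0=O(1/K)$.

For another species, let $\partial V$ be the derivative of $V$ in its density $\rho$. Both $z$ and $z^L$ are increasing, and their sum is $\rho$, so $z^L$ is $1$-Lipschitz. With $z=0$ for negative arguments, it follows that
\[
z(\rho)^L-L/K\le\prod_{n=0}^{L-1}z(\rho-n/K)\le z(\rho)^L.
\]
Since $V$ has compact support and $\partial V=O(\eta)$, we obtain, uniformly in $m$,
\[
\Phi=z\,e^{\partial V}+z^Le^{L\partial V}+O(1/K)=\rho+\sigma(\rho)\,\partial V+O(\eta^2)+O(1/K).
\]
Take first $x=\theta-1$. On the support of $V$ we have $\rho_j=\bar\rho_j(x)+O(\eta)$. Differentiating \eqref{V} therefore gives
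\[
\frac{g_j}\eta=f_jA_j+f_{3-j}\,\frac{\sigma(\bar\rho_j)}{\sigma(\bar\rho_{3-j})}\,DF_{3-j}(u_j)^{\mathsf T}\phi(u_{3-j})+o(1).
\]
On $D_{3-j}$ we have $\bar\rho_j\le3/4$ and $\bar\rho_{3-j}\ge3/2$. By \eqref{mob}, the ratio of mobilities is then at most $12/L$, so the second term is $o(1)$. This proves $|g_j|\le C\eta/\ell$, and \eqref{curr} for $x=\theta-1$. The general case follows because $f_jA_j$ is Lipschitz in $x$, uniformly in the densities.
\end{proof}

\subsection{A martingale estimate}

\begin{lemma}\label{lem:mart}
There are absolute constants $\gamma_0,C>0$ with the following property. Fix a species and $b\in(0,1]$ with $L_*/K_*\le b^2$. Let $Z$ solve $dZ=\Delta(Z+\tilde g)\,dt+d\mathsf M$, where $\tilde g$ is adapted and $\|\tilde g\|\le b$. Put
\[
\Lambda=\big(\|Z\|_{-1}^2+b^2\big)^{1/2},\qquad\mathsf k=\gamma_0\,bK_*N/L_*.
\]
For large $N$, the drift of $e^{\mathsf k\Lambda}$ is at most
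\begin{equation}\label{drift}
\frac{\mathsf k\,e^{\mathsf k\Lambda}}\Lambda\Big(-\tfrac12\|Z\|^2+Cb^2\big(1+\|v-Z\|^2\big)\Big).
\end{equation}
The same holds if the jump rates are replaced by predictable rates at most twice as large, and $\mathsf M$ by the corresponding martingale.
\end{lemma}

\begin{proof}
Let $\psi=(-\Delta)^{-1}Z$. A jump of $k\le L_*$ particles across a bond changes $Z$ by a function $\delta Z$ with
\[
|\langle\delta Z,\psi\rangle|\le\frac k{K_*N^2}\|\nabla\psi\|_\infty,\qquad\|\delta Z\|_{-1}^2\le\frac{k^2}{K_*^2N^3}.
\]
The spatial average of $\Phi$ is at most $C(1+\|v\|)$. Summing over all possible jumps and using \eqref{interp}, we get
\begin{align*}
\sum\text{rate}\cdot\|\delta Z\|_{-1}^2&\le C\frac{L_*}{K_*}(1+\|v\|),\\
\sum\text{rate}\cdot\langle\delta Z,\psi\rangle^2&\le C\frac{L_*}{K_*N}(1+\|v\|)\,\|Z\|_{-1}\|Z\|.
\end{align*}
By concavity of the square root, the jump of $\Lambda$ is at most
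\[
D=\frac{2\langle\delta Z,\psi\rangle+\|\delta Z\|_{-1}^2}{2\Lambda}.
\]
Since $\mathsf k|D|=O(N^{-1/2})$, we have $e^{\mathsf kD}-1\le\mathsf kD+\mathsf k^2D^2$. So the drift of $e^{\mathsf k\Lambda}$ is at most $\mathsf ke^{\mathsf k\Lambda}/\Lambda$ times
\[
-\|Z\|^2+b\|Z\|+Cb^2(1+\|v\|)+C\gamma_0b\,(1+\|v\|)\|Z\|.
\]
Insert $\|v\|\le\|Z\|+\|v-Z\|$, choose $\gamma_0$ small, and apply Young's inequality.
\end{proof}

We use the lemma in two ways.

\paragraph{Finite time windows.} Suppose that $\Lambda(0)\le Cb$ and that $\int_0^S\|v-Z\|^2\le S$ almost surely. By \eqref{drift}, the process
\[
\exp\Big(\mathsf k\Lambda(t)+\mathsf k\int_0^t\frac{\frac12\|Z\|^2-Cb^2(1+\|v-Z\|^2)}\Lambda\Big)
\]
is a positive local supermartingale. By the maximal inequality, except with probability $e^{-\mathsf kb}$,
\[
\Lambda(t)+\int_0^t\frac{\|Z\|^2}{2\Lambda}\le CbS\qquad\text{for all }t\le S.
\]
Thus, with probability at least $1-\exp(-\gamma_0b^2K_*N/L_*)$,
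\begin{equation}\label{window}
\sup_{t\le S}\|Z(t)\|_{-1}+\Big(\int_0^S\|Z\|^2\Big)^{1/2}\le CbS.
\end{equation}

\paragraph{All times.} Take $Z=v$, with $b=K^{-1/4}$ for the marker and $b=C\eta/\ell$ for the other species. This is allowed by Lemma~\ref{lem:current}. Since $\|v\|^2\ge8\|v\|_{-1}^2$, the bound \eqref{drift} gives
\begin{equation}\label{foster}
N^2\mathcal L\,e^{\mathsf k\Lambda}\le-e^{\mathsf k\Lambda}+e^{C\mathsf kb}.
\end{equation}
The chain is irreducible, and it is non-explosive because the injection rates are bounded. The sum of \eqref{foster} over the species is a Foster--Lyapunov inequality. So there is a unique stationary measure $\pi_N$, and it gives $e^{\mathsf k\Lambda}$ a mean of at most $e^{C\mathsf kb}$. Define
\[
\cG=\big\{\bm m:\ \|u_1\|_{-1},\|u_2\|_{-1}\le C_2/\ell,\quad\|\theta-\bar\theta\|_{-1}\le C_2K^{-1/4}\big\}.
\]
Suppose the process starts from $\pi_N$, or from a configuration with $\|u_j\|_{-1}\le C/\ell$ and $\|\theta-\bar\theta\|_{-1}\le K^{-1/4}$. If $C_2$ is large enough, \eqref{foster} and Markov's inequality give
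\begin{equation}\label{good}
\mathbb P(\bm m(t)\notin\cG)\le Ce^{-\gamma_0\cN}\qquad\text{for all }t\ge0.
\end{equation}

\subsection{Reduction to the feedback equation}

We now attach a signal $y$ to each trajectory. For $t\ge0$, let $A_j(t,x)$ be given by \eqref{curr}, and let $I_j(t)=\langle f_j,A_j(t)\rangle$. For $t<0$ we prescribe a past,
\[
y(t)=e^{i\omega t}\zeta,\qquad A_1=I_1=F_1(y),\qquad A_2=I_2=h*I_1,
\]
where $|\zeta|\le R_X$. With $\cR[g](t)=\int_{-\infty}^t\Delta e^{(t-\tau)\Delta}g(\tau)\,d\tau$, define
\[
U_j=\cR[f_jA_j],\qquad y_1=h*I_1,\qquad y(t)=y_2(t)=(h*I_2)(t)\quad\text{for }t\ge0.
\]
We consider two types of initial condition.
\begin{itemize}
\item[(a)] The process starts from any configuration in $\cG$, and we take $\zeta=0$.
\item[(b)] The process starts from $\bm m^\zeta$, whose occupation numbers are the integer parts of $K^2\bar\theta$ and $K(\bar\rho_j+\eta U_j(0))$.
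\end{itemize}
In case (b), $A_j$ is constant in $x$ in the past and $f_j$ is smooth. So $\|U_j(0)\|_\infty\le C\|\Delta f_j\|_\infty$ is bounded uniformly in $N$, and the occupation numbers are bounded and positive for small $\eta$. By \eqref{energy}, $\|U_j(0)\|_{-1}\le C/\ell$. Hence $\bm m^\zeta\in\cG$, and \eqref{good} applies.

In both cases $|y|\le C$ and $F_2(y_1)=y_1$. Let $e$ and $\Xi$ be defined from $y$ by \eqref{resid}.

\begin{proposition}\label{prop:red}
Let $b\in\{\ell^{3/4},\ell^2\}$. With probability at least $1-Ce^{-\gamma_0b^2\cN}$, for all $t\in[0,S]$,
\begin{equation}\label{red}
|e(t)|+|\xi_N(\bm m(t))-\Xi(t)|\le C\big(\ell+\ell^{-1/2}bS+\ell^{-2}e^{-t}\big).
\end{equation}
In case (b) the last term can be omitted.
\end{proposition}

\begin{proof}
For each species of the two groups, let $Z$ solve $dZ=\Delta Z\,dt+d\mathsf M$ with $Z(0)=0$. Collect these processes into vectors $Z_j$. By \eqref{sde} and \eqref{curr},
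\begin{equation}\label{decomp}
u_j-U_j=e^{t\Delta}\big(u_j(0)-U_j(0)\big)+\cR[r_j\mathbf 1_{t\ge0}]+Z_j/\eta.
\end{equation}

\emph{Step (i): the three terms are small.} The difference $v-Z$ solves the heat equation with a forcing bounded by $C\eta/\ell$. By \eqref{energy},
\[
\int_0^S\|v-Z\|^2\le C\eta^2S/\ell^2\le S.
\]
So \eqref{window} applies to $Z_j$, with $\eta b$ in place of $b$. It also applies to the marker, with $Z=v$ and with $K^{-1/4}$ in place of $b$. The resulting event has the stated probability, and we work on it. There $\int_0^S\|\theta-\bar\theta\|^2\le CK^{-1/2}S^2$, so that $\int_0^S\|r_j\|^2=o(1)$.

By \eqref{energy} and \eqref{window}, the sum of the last two terms in \eqref{decomp} is at most $CbS$, both in $L^2([0,S];\|\cdot\|)$ and in $L^\infty([0,S];\|\cdot\|_{-1})$. In case (a), the first term is at most $C\ell^{-1}t^{-1/2}e^{-2t}$ in $\|\cdot\|$, and at most $C\ell^{-1}e^{-2t}$ in $\|\cdot\|_{-1}$. In case (b) it is a rounding error, which is $o(1)$. We also have $\int_0^S\|u_j\|^2\le CS/\ell^2$.

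\emph{Step (ii): the inputs.} By \eqref{kernel}, $|U_j(t,x)-y_j(t)|\le C\ell$ for $x\in D_{3-j}$. The map $F_j$ is bounded and Lipschitz, and $\phi'(u_j)=1$ when $|u_j|\le R$. Since $\|f_j\|\le C\ell^{-1/2}$, for $t\ge0$ we get
\begin{equation}\label{input}
|I_j-F_j(y_{3-j})|\le C\ell+C\ell^{-1/2}\|u_{3-j}-U_{3-j}\|+\frac C{\ell R^2}\|u_j\|^2.
\end{equation}
The left side vanishes for $t<0$. The integral of the last term over $[0,S]$ is $o(1)$. By Step (i), the convolution of the left side with any kernel bounded by $Ce^{-2t}$ is at most the right side of \eqref{red}.

\emph{Step (iii): conclusion.} For $t\ge0$,
\[
e=h*\big(I_2-F_2(y_1)\big)+\kappa*\big(I_1-F_1(y)\big),
\]
so Step (ii) bounds $e$. The function $\sin(\pi x)$ is an eigenfunction of $\Delta$, with eigenvalue tending to $-\pi^2$. Hence
\[
\langle U_1(t),\sin(\pi\,\cdot)\rangle=-\pi^2\sin(\pi x_1)\int_0^\infty e^{-\pi^2\tau}I_1(t-\tau)\,d\tau+O(\ell).
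\]
By Step (ii) we may replace $I_1$ by $F_1(y)$. By Step (i) we may replace $U_1$ by $u_1$, because $|\langle f,\sin(\pi\,\cdot)\rangle|\le C\|f\|_{-1}$. This bounds $\xi_N-\Xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The first claim was proved after \eqref{foster}. Take $b=\ell^{3/4}$ in Proposition~\ref{prop:red}, so that $\ell^{-1/2}bS=\ell^{3/20}$. Choose $\ell$ so small that $S/4\ge T_1+T/\eps+1$, and that the right side of \eqref{red} is small compared with $\eps^{3/2}$. The latter is required on $[S/4,S]$ in case (a), and on $[0,S]$ in case (b).

In case (b), the residual is at most $C_0\eps$ for $t<0$, so Lemma~\ref{lem:ode} applies with $t_1=0$. Moreover $\Xi(0)=\zeta+O(\eps)$, which gives the second claim. In case (a), the lemma applies with $t_1=S/2$. In either case, the event of Proposition~\ref{prop:red} implies the inequality in \eqref{track} for all time intervals contained in $[t_1,S]$. It also implies $|\xi_N|\le C$ on $[t_1,S]$.

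We apply case (a) from each integer time, using \eqref{good} and the Markov property. The initial stretch of time is covered by case (b) if the process starts from $\bm m^\zeta$, and by stationarity if it starts from $\pi_N$. For every $\mathcal T\ge1$ we obtain
\begin{equation}\label{union}
\mathbb P\big(\text{the inequality in \eqref{track}, or }|\xi_N|\le C,\text{ fails before time }\mathcal T\big)\le C\mathcal T\exp\big(-\gamma_0\ell^{3/2}\cN\big).
\end{equation}
Since $\cN$ is proportional to $N$, the third claim follows. \qed

\section{Macroscopic phases}\label{sec:phases}

In this section $d=1$ and $X(\zeta)=\vartheta(|\zeta|)\,\zeta$. The function $\vartheta$ is real and smooth, constant near $0$, and equal to $-1$ for large arguments.

\subsection{Proof of Theorem~\ref{thm:slow}}

Take $\vartheta<0$ on $[0,\frac12)\cup(1,\infty)$ and $\vartheta>0$ on $(\frac12,1)$. The origin and the unit circle are both attracting. Choose $T$ so that $\Psi_T$ maps the $\frac15$-neighborhood of each of these two sets into its $\frac1{10}$-neighborhood. Apply Theorem~\ref{thm:main} with $\delta=1/20$.

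By induction over intervals of length $T$, the process started from $\bm m^0$ satisfies $|\xi(t)|\le1/4$ for all $t\le e^{cN}$. Similarly, the process started from $\bm m^1$ satisfies $|\xi(t)|\ge3/4$ for all $t\le e^{cN}$. Each statement holds with probability at least $1-e^{-cN}$. \qed

\subsection{Escape from the reference profile}

Now take $\vartheta=1$ on $[0,\frac12]$, $\vartheta>0$ on $[0,1)$ and $\vartheta<0$ on $(1,\infty)$. Theorem~\ref{thm:main} still allows the stationary process to stay near the unstable point $\xi=0$. To exclude this, we show that leaving that point costs much less than violating \eqref{track}.

\begin{lemma}\label{lem:escape}
From every configuration in $\cG$, the probability that $|\xi_N|>1/4$ at some time in $[0,S]$ is at least $\exp(-C\ell^2\cN)$.
\end{lemma}

\begin{proof}
For $|y|\le1/2$ we have $F_1(y)=\gamma(1+\eps/c_0)\,y$. By the implicit function theorem, the equation $(1+\eps/c_0)\Theta(\lambda)=1$ has a root
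\[
\lambda_*=i\omega+\eps+O(\eps^2),\qquad\re\lambda_*>0.
\]
Let $J$ be a smooth probability density supported in $(0,1/6)$, and put $h_J(t)=\int\partial_tp_t(x_2,x)J(x)\,dx$. We choose $J$, independently of $\ell$, so concentrated near $x_1$ that the Laplace transform $H_J$ of $h_J$ satisfies $H_J(\lambda_*)\ne0$. Let $t_0=S/2$ and $\nu(t)=\nu_0\mathbf 1_{[t_0,t_0+1]}(t)$. Here $\nu_0=\pm C_3\ell$, where $C_3$ is chosen below and the sign may depend on the trajectory up to time $t_0$.

\emph{Step (i): a change of measure.} Consider the species that carries $\re u_1$. Define a law $\mathbb Q$ as follows. Whenever the density of this species at $x$ is at least $3/2$, add
\[
-\nu(t)\,\frac{\eta KN}L\,\nabla J(x)
\]
to the rate of the jump of $L$ particles from $x$ to $x+1/N$, where $\nabla$ is the forward difference quotient. By \eqref{mob}, the original rate of this jump is at least $N^2K/(8L)$. The relative change is therefore $O(1/N)$, and the relative entropy of $\mathbb Q$ with respect to $\mathbb P$ is at most
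\begin{equation}\label{ent}
CN\,\frac{(\nu_0\eta KN/L)^2}{N^2K/L}=C\nu_0^2\,\cN.
\end{equation}

Under $\mathbb Q$, the drift of $u_1$ gains a term $\Delta(\nu J+r')$, where $r'$ accounts for the sites with density below $3/2$. Since $\bar\rho_1\ge7/4$ on the support of $J$, we have $\|r'\|\le C\eta\|u_1\|$.

Repeat the proof of Proposition~\ref{prop:red} under $\mathbb Q$, with $b=\ell^2$ and
\[
U_1=\cR[f_1A_1+\nu J],\qquad y_1=h*I_1+h_J*\nu.
\]
Lemma~\ref{lem:mart} still applies, $r'$ is absorbed in $r_1$, and we still have $F_2(y_1)=y_1$. So with $\mathbb Q$-probability at least $1/2$, on $[S/4,S]$,
\begin{equation}\label{tilted}
|e-h*h_J*\nu|\le C\ell,\qquad|\xi_N-\Xi|\le C(\ell+|\nu_0|).
\end{equation}
These constants do not depend on $C_3$, provided $|\nu_0|$ is small.

\emph{Step (ii): the perturbation forces an exit.} Suppose that \eqref{tilted} holds and that $|\xi_N|\le1/4$ on $[0,S]$. For small $\ell$, the first part of Lemma~\ref{lem:ode} gives $|y|\le1/2$ on $[t_0,S]$. Hence, on this interval,
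\[
y-\gamma(1+\eps/c_0)\,\kappa*(y\mathbf 1_{t\ge t_0})=\kappa*\big(F_1(y)\mathbf 1_{t<t_0}\big)+h*h_J*\nu+O(\ell).
\]
Multiply by $e^{-\lambda_*(t-t_0)}$ and integrate over $[t_0,S]$. By the definition of $\lambda_*$, the left side contributes $O(e^{-S\re\lambda_*/2})$. Extending the integrals on the right to infinity makes an error of the same order. This error is at most $\ell$, because $S=\ell^{-1/10}$. Therefore
\begin{equation}\label{contra}
|\mathcal P+c_*\nu_0|\le C\ell,\qquad c_*=H(\lambda_*)H_J(\lambda_*)\frac{1-e^{-\lambda_*}}{\lambda_*}\ne0,
\end{equation}
where
\[
\mathcal P=\int_{t_0}^\infty e^{-\lambda_*(t-t_0)}\,\kappa*\big(F_1(y)\mathbf 1_{t<t_0}\big)\,dt
\]
depends only on the trajectory up to time $t_0$. Choose the sign of $\nu_0$ so that $|\mathcal P+c_*\nu_0|\ge|c_*|C_3\ell$. If $C_3$ is large, this contradicts \eqref{contra}.

So the exit has $\mathbb Q$-probability at least $1/2$. By \eqref{ent} and the entropy inequality, its $\mathbb P$-probability is at least $\exp(-2C\nu_0^2\cN-2\log2)$. This proves the lemma for large $N$.
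\end{proof}

\subsection{Proof of Theorem~\ref{thm:osc}}

We use the construction of Theorem~\ref{thm:main} with accuracy $\delta'=\delta/8$. Choose $T\ge1$ so that $\Psi_T$ maps $\{1/8\le|\zeta|\le3\}$ into the $\delta'$-neighborhood of the unit circle, and $|\Psi_T(\zeta)|\le\max(2,|\zeta|/2)$ for all $\zeta$. The flow moves $|\zeta|$ monotonically towards $1$. Consider a path that satisfies the inequality in \eqref{track} and $|\xi|\le C$. Once it has had $|\xi|>1/4$, it enters the $2\delta'$-neighborhood of the circle within a bounded time, and afterwards stays in the $3\delta'$-neighborhood.

Let $q_*=\exp(-C\ell^2\cN)$ be the bound of Lemma~\ref{lem:escape}, and let $n=\lceil N/q_*\rceil$. Run the stationary process over $n$ consecutive windows of length $S$. By \eqref{good} and the Markov property, the probability that $|\xi_N|$ never exceeds $1/4$ is at most
\[
(1-q_*)^n+Cne^{-\gamma_0\cN}.
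\]
By \eqref{union}, the probability that the inequality in \eqref{track} or the bound $|\xi_N|\le C$ fails before time $2nS$ is at most $CnS\exp(-\gamma_0\ell^{3/2}\cN)$.

For small $\ell$ we have $C\ell^2\le\gamma_0\ell^{3/2}/2$, so both probabilities are exponentially small in $N$. The configuration at time $2nS$ has law $\pi_N$. Hence
\[
\pi_N\big(\,\big||\xi_N|-1\big|>3\delta'\big)\le e^{-cN}.
\]
Apply \eqref{track} once more, starting from time $0$, and decrease $c$. With probability at least $1-e^{-cN}$ we then have $||\xi(t)|-1|\le4\delta'$ for all $t\le e^{cN}$. Since the flow is radial and moves towards the circle, it follows that $|\xi(t+s)-e^{i\Omega s}\xi(t)|\le5\delta'$ for $s\le1$.

Finally take $s=\pi/\Omega$. The variables $\xi(0)$ and $\xi(s)$ have the same law. With probability tending to one they are at distance at least $2-3\delta\ge1.7$. Therefore
\[
4\operatorname{Var}_{\pi_N}(\xi_N)\ge\mathbb E|\xi(s)-\xi(0)|^2\ge2,
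\]
and $\xi_N$ cannot converge in probability to a constant along any subsequence. \qed

\appendix
\section{Useful formulas for the discrete heat equation}

The smallest eigenvalue of $-\Delta$ is at least $8$. By the spectral theorem,
\[
\|e^{t\Delta}f\|\le Ct^{-1/2}e^{-2t}\|f\|_{-1},\qquad\|e^{t\Delta}f\|_{-1}\le e^{-2t}\|f\|_{-1}.
\]
If $\partial_tZ=\Delta(Z+g)$, then $\frac d{dt}\|Z\|_{-1}^2=-2\langle Z,Z+g\rangle$. Hence
\begin{equation}\label{energy}
\frac d{dt}\|Z\|_{-1}^2+\|Z\|^2\le\|g\|^2.
\end{equation}

Let $\psi=(-\Delta)^{-1}Z$. Then $\|\nabla\psi\|=\|Z\|_{-1}$, and the increments of $\nabla\psi$ are $-Z/N$. Comparing $(\nabla\psi)^2$ with its average gives
\begin{equation}\label{interp}
\|\nabla\psi\|_\infty^2\le\|\nabla\psi\|^2+2\|\nabla\psi\|\,\|Z\|\le3\|Z\|_{-1}\|Z\|.
\end{equation}

Let $p^N_t$ be the kernel of $e^{t\Delta}$ with respect to $\langle\cdot,\cdot\rangle$. Uniformly in $t>0$, $x\in[0,\frac14]$ and $x'\in[\frac34,1]$,
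\[
e^t\big|\partial_tp^N_t(x,x')-\partial_tp_t(x,x')\big|\longrightarrow0\qquad\text{as }N\to\infty.
\]
For $t$ bounded away from zero this follows from the expansion in sines. For small $t$, use the method of images. When $t\ge N^{-2}$, shifting the Fourier contour by $t^{-1/2}$ bounds both kernels by $Ct^{-3/2}e^{-c/\sqrt t}$. When $t<N^{-2}$, the discrete kernel is superexponentially small in $N$, since the walk must make about $N/2$ jumps.

On the same set, $e^t\partial_tp_t(x,x')$ has bounded derivatives in $x$ and $x'$. So for large $N$,
\begin{equation}\label{kernel}
\big|\partial_tp^N_t(x,x')-h(t)\big|\le C\ell\,e^{-t}\qquad\text{for }x\in D_1,\ x'\in D_2.
\end{equation}
In the same way, $|\langle\partial_tp_t^N(x',\cdot),J\rangle-h_J(t)|\le C\ell\,e^{-t}$ for $x'\in D_2$.

\end{document}
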